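\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\TR}{\mathcal T}
\newcommand{\TL}{\mathsf T}
\newcommand{\TB}{\overline{\mathsf T}}
\newcommand{\BB}{\mathscr B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mC}{\operatorname{mC}}
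\newcommand{\K}{\operatorname{K}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}

\title[Twisted Demazure-Lusztig recursions]{Twisted Demazure-Lusztig recursions
for all slopes, all flag varieties and reductive monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex reductive group or a Kac-Moody group. For semisimple $G$,
Koncki and Weber found a recursion for the twisted motivic Chern classes of
Schubert cells in $G/B$, given by right Demazure-Lusztig operators depending on a
slope. We extend it to all flag varieties $G/P$, with no condition on the slope or
on the cell. Our operators form a basis of all right operators which give such a
recursion. We also obtain the wall-crossing formula for a change of the slope on
any $G/P$. Its coefficients are parabolic $R$-polynomials of the integral Weyl
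group. Finally, in every finite type we lift the left and right recursions to
rational functions on the square of the maximal torus. Matrix Schubert varieties
are replaced by Borel orbits in a reductive monoid, and we give a closed formula
for the twisted class of every such orbit.
\end{abstract}
\maketitle

\section{Introduction}
Characteristic classes of Schubert cells are usually computed one simple
reflection at a time. A step of the Bott-Samelson construction is a
$\PP^1$-bundle, and it changes the class by an operator of divided difference
type. The method goes back to \cite{BGG} in cohomology; see \cite{KK} for
K-theory. For the motivic Chern classes of \cite{BSY} one needs the
Demazure-Lusztig operators. The right ones were used in \cite{AMSS} and the left
ones in \cite{MNS1}.

Koncki and Weber \cite{KW1} defined a twisted motivic Chern class
$\mC(w,\lambda)$, depending on a fractional line bundle $\lambda$ called a slope.
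For a generic slope it is a normalized K-theoretic stable envelope. Put $q=-y$.
The main theorem of \cite{KW2} says that on $G/B$, for a simple reflection $s$ and
a general enough $\lambda$,
\begin{equation}\label{eq:KW}
\TR_{s,\lambda}\big(\mC(w,\lambda)\big)=q^{\frac12(l(w)+1-l(ws))}\mC(ws,s\lambda)\,,
\end{equation}
where $\TR_{s,\lambda}$ is a twisted right Demazure-Lusztig operator. If $ws>w$,
then any $\lambda$ is allowed. The formula leads to the wall-crossing formula of
\cite{SZZ} for $T^*(G/B)$.

Two limitations are pointed out in \cite{KW2}. First, the Weyl group does not act
from the right on the K-theory of $G/P$, and \cite[Remark 8.11]{KW2} concludes
that \eqref{eq:KW} does not extend to $G/P$. Second, the operators lift to Laurent
polynomials in every type, but the lifts are interpreted geometrically only in
type $A$. The general case is left open in \cite[Section 15]{KW2}. We remove both
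limitations.

Let $\Lambda$ be the character lattice of the maximal torus $\T$. For a set $J$ of
simple roots let $\mC^J(w,\lambda)$ be the twisted class of a cell in $G/P_J$, and
put $m^J(w,\lambda)=e^{-w\lambda}\mC^J(w,\lambda)$. By a \emph{right operator} we
mean a map of equivariant K-groups which is linear over the coefficient ring and
commutes with the left Weyl group action. The group $G$ may be reductive or
Kac-Moody.

\begin{thm*}[\ref{thm:main}]
Let $\lambda$ be any slope on $G/P_J$ and $\mu$ any slope on $G/P_I$. Each double
coset $D=W_IxW_J$ with $x\lambda-\mu\in\Lambda$ and $W_I\backslash D$ finite
defines a right operator $\TR_D$ from $G/P_J$ to $G/P_I$, and
$$\TR_D\big(m^J(w,\lambda)\big)=\sum_{z}\sum_{\gamma}
(q-1)^{|\gamma|}q^{d(\gamma)}\,m^I(w_\gamma z^{-1},\mu)\,.$$
Here $z$ runs over the minimal representatives of $W_I\backslash D$, and $\gamma$
over the decreasing Bruhat chains of Definition \ref{df:chain}. The $\TR_D$ form a
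$\Z[q]$-basis of all right operators which map the $\Z[q]$-span of the classes
$m^J(w,\lambda)$ to that of the classes $m^I(v,\mu)$.
\end{thm*}

In particular we find exactly when a one-term formula like \eqref{eq:KW} holds.

\begin{cor*}[\ref{cor:one}]
Suppose that $xJ=I$. Put $D=xW_J$ and $\mu=x\lambda$. Then
$$\TR_D\big(\mC^J(w,\lambda)\big)=
q^{\frac12(l(w)+l(x)-l(wx^{-1}))}\mC^I(wx^{-1},x\lambda)$$
if and only if no positive root $\beta$ with
$\langle\lambda,\beta^\vee\rangle\in\Z$ is made negative by both $w$ and $x$.
\end{cor*}

Next we describe the dependence on the slope. Let $W_\lambda$ be the integral Weyl
group of $\lambda$ and $R^{\lambda,J}_{v,w}$ its parabolic $R$-polynomials. Let
$n_\lambda(w)$ be the number of inversions of $w$ which are not integral
for~$\lambda$.

\begin{thm*}[\ref{thm:wall}]
For any slope $\lambda$ on $G/P_J$, an ample slope $\xi$ and a small
$\varepsilon>0$,
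$$\mC^J(w,\lambda-\varepsilon\xi)=\sum_{v\in W^J\cap wW_\lambda}
q^{\frac12(n_\lambda(w)-n_\lambda(v))}R^{\lambda,J}_{v,w}(q)\,
e^{w\lambda-v\lambda}\,\mC^J(v,\lambda+\varepsilon\xi)\,.$$
\end{thm*}

This gives the slope R-matrices of $T^*(G/P)$ in all types. They were computed for
$P=B$ in \cite{SZZ}. For quiver varieties, which include the case of type $A$, see
\cite{OS,KS}. Shifts of the slope by integral weights are governed by the
Chevalley formulas of \cite{MNS2}.

Finally let $G$ be the unit group of a reductive monoid $M$ with zero. Every
finite root system occurs in this way \cite{Vin}. The localized twisted class of
$BwB\subset M$, suitably normalized, is a function $F(w,\lambda)$ of
$(t,x)\in\T^2$. The lifted operators $\TL^t_s$ and $\TL^x_s$ act on the two sets
of variables. Put $\TB_s=q\TL_s^{-1}$.

\begin{thm*}[\ref{thm:monoid}]
We have $\TL^t_sF(w,\lambda)=F(sw,\lambda)$ if $sw>w$, and
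$\TL^x_sF(w,\lambda)=F(ws,s\lambda)$ if $ws>w$. Both recursions start from
$$F(\id,\lambda)=(1-q)^{\dim\T}\sum_{w\in W}
\TL^t_w\,\TB^x_{ww_0}\,\Theta(w^{-1}\lambda)\,,$$
where $\Theta(\lambda)$ is the generating function of the points of
$\lambda+\Lambda$ in an open cone determined by~$M$.
\end{thm*}

For $M=\End(\C^n)$ the two recursions are \cite[Theorem 12.6]{KW2}. Corollary
\ref{cor:all} covers the orbits of non-invertible elements as well. In type $A$
such orbits were studied in \cite{RuW,Web}.

Several of the ideas used below come from elsewhere. Section \ref{s:DL} follows
\cite{KW2}, with short proofs valid for Kac-Moody groups. The combinatorics of
non-generic slopes is that of the monodromic Hecke algebra \cite{LY}, and sums
over Bruhat chains as above are due to Dyer \cite{Dy2}. On $G/B$ the twisted
operators have counterparts acting on Hodge modules \cite{DV,DM}. Correspondences
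between partial flag varieties are well known in type $A$ \cite{GV,CKL}, and an
action of $N_W(W_J)/W_J$ permuting the cohomological stable basis appears in
\cite{CCCL}. Demazure-Lusztig operators on monomials with fractional exponents
occur in \cite{SSV}. The formula for $F(\id,\lambda)$ is modelled on the
description of the closure of $B$ in a compactification of $G$, due to Brion
\cite{Bri} and Brion-Polo \cite{BP}.

\tableofcontents

\section{Notations}
\subsection{Groups and flag varieties}
All varieties are complex. In Sections 2--6 the group $G$ is either connected
reductive or a Kac-Moody group as in \cite{Kum}. By roots we mean real roots.
\begin{itemize}
\item $\T\subset B$ are a maximal torus and a Borel subgroup, $W$ is the Weyl
group, and $\Lambda$ is the character lattice. We put
$\Lambda_\Q=\Lambda\otimes\Q$.
\item $\Phi$ is the set of roots, and the roots of $B$ are positive. We put
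$N(w)=\{\beta>0: w\beta<0\}$.
\item The letter $s$ denotes a simple reflection and $\alpha$ its simple root.
\item A set $J$ of simple roots defines $P_J$, $W_J$, $\Phi_J$ and the projection
$\pi_J:G/B\to G/P_J$. We write $P_s$, $\pi_s$ if $J=\{\alpha\}$. The set of
minimal representatives of $W/W_J$ is $W^J$.
\item A \emph{slope} on $G/P_J$ is a $W_J$-invariant $\lambda\in\Lambda_\Q$. It is
\emph{ample} if $\langle\lambda,\alpha^\vee\rangle>0$ for all simple roots
$\alpha\notin J$.
\item For $\lambda\in\Lambda$ we put $\LL(\lambda)=G\times_B\C_{-\lambda}$, and
similarly on $G/P_J$. The relative tangent bundle of $\pi_s$ is
$\LL_s=\LL(\alpha)$.
\item $\Phi_\lambda=\{\beta\in\Phi:\langle\lambda,\beta^\vee\rangle\in\Z\}$, and
$W_\lambda$ is generated by the reflections in these roots. We put
$\delta_\alpha(\lambda)=1$ if $\alpha\in\Phi_\lambda$ and
$\delta_\alpha(\lambda)=0$ otherwise.
\end{itemize}
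We will use Deodhar's lemma \cite[Lemma 2.1]{Deo}: if $w\in W^J$, then either
$sw\in W^J$, or $sw=ws'$ for a simple reflection $s'\in W_J$.

\subsection{Equivariant K-theory}
Let $R=\Z[q][\Lambda]$ and let $\RR$ be its field of fractions. For a
$\T$-variety $X$ let $\K(X)$ be the Grothendieck group of equivariant coherent
sheaves, tensored with $\Z[q]$. For $X=G/P_J$ we take the direct limit over
Schubert varieties. Their structure sheaves form an $R$-basis of $\K(G/P_J)$
\cite[Section 5.5]{CG}, so $\pi_{J*}$ is surjective by triangularity. By the
localization theorem \cite{Tho} the classes $[w]$ of the fixed points form a basis
over $\RR$.

If $G$ acts on $X$, then $W$ acts semilinearly on $\K(X)$. This is the left
action. A \emph{right operator} is an $R$-linear $W$-equivariant map
$\K(G/P_J)\to\K(G/P_I)$. Since $w[\id]=[w]$, a right operator is determined by its
value on $[\id]$.

We allow fractional characters as coefficients. That is, we extend an $R$-module
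$E$ to
$$\Z[\Lambda_\Q]\otimes_{\Z[\Lambda]}E=\bigoplus_{\nu\in\Lambda_\Q/\Lambda}e^\nu E\,.$$
The elements of $e^\nu E$ are said to have \emph{degree} $\nu$. Linear maps and
semilinear actions of $W$ extend to this module.

\section{Twisted motivic Chern class}
We recall the definition from \cite{KW1} and introduce a normalization which
removes the characters of $\T$ from the recursions.

\subsection{Twisted class}
Let $Y\subset X$ be a smooth irreducible locally closed invariant subvariety. Let
$\Delta$ be an invariant $\Q$-Cartier divisor on $\overline Y$ with support
disjoint from $Y$. Choose an equivariant resolution $p:Z\to\overline Y\subset X$
which is an isomorphism over $Y$, such that $\partial Z=Z\setminus p^{-1}(Y)$ is a
simple normal crossing divisor. The motivic Chern class of
$Z^\circ=Z\setminus\partial Z$ is
$$\mC(Z^\circ)=\OO(-\partial Z)\cdot\sum_k(-q)^k\,\Omega^k_Z(\log\partial Z)\,.$$
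The twisted class is
$$\mC(Y;\Delta)=p_*\big(\OO(\lceil p^*\Delta\rceil)\cdot\mC(Z^\circ)\big)\in\K(X)\,.$$
It is independent of the resolution \cite[Corollary 4.6]{KW1}.

\subsection{Twisted classes of Schubert cells}\label{s:cells}
Let $w\in W^J$ and let $\lambda$ be a slope on $G/P_J$. If $\lambda\in\Lambda$,
then $\LL(\lambda)$ has a nowhere vanishing section over the cell $BwP_J/P_J$,
unique up to a scalar. Let $\Delta_{w,\lambda}$ be its divisor on the Schubert
variety. We extend this linearly to all slopes and put
$$\mC^J(w,\lambda)=\mC(BwP_J/P_J;\Delta_{w,\lambda})\,,\qquad
m^J(w,\lambda)=e^{-w\lambda}\mC^J(w,\lambda)\,.$$
We omit $J$ when it is empty. The classes $\mC^J(w,\lambda)$ are triangular with
respect to the structure sheaves of Schubert varieties, with nonzero diagonal
entries. So for a fixed $\lambda$ they form a basis over $\RR$. If $G$ is
semisimple and $\Phi_\lambda=\Phi_J$, then $q^{-l(w)/2}\mC^J(w,\lambda)$ is the
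stable envelope $\stab^\lambda_J(w)$ of $T^*(G/P_J)$ \cite[Theorem 7.1]{KW1}.

\subsection{Bott-Samelson resolution}\label{s:BS}
Let $p:Z\to G/B$ be the Bott-Samelson resolution for a reduced word of $w$
\cite[Section 7.1]{Kum}. If $ws>w$, then the resolution for $ws$ is
$$p':Z'=Z\times_{G/P_s}G/B\longrightarrow G/B\,.$$
The $\PP^1$-bundle $\varpi:Z'\to Z$ has a section $i$ with normal bundle
$p^*\LL_s$, and $\partial Z'=\varpi^{-1}(\partial Z)\cup i(Z)$. We have Kempf's
formula
\begin{equation}\label{eq:kempf}
p'^*\Delta_{ws,s\lambda}=\varpi^*p^*\Delta_{w,\lambda}
-\langle\lambda,\alpha^\vee\rangle\, i(Z)\,.
\end{equation}
Indeed, the classes of both sides agree on $i(Z)$ and on the fibers of $\varpi$,
and the boundary components form a basis of the Picard group of $Z'$. By
induction, the coefficients of $p^*\Delta_{w,\lambda}$ are the numbers
$\langle\lambda,\beta^\vee\rangle$ for $\beta\in N(w)$.

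Let $m_+(w,\lambda)$ be defined as $m(w,\lambda)$, with
$\lceil p^*\Delta_{w,\lambda}\rceil$ replaced by
$\lfloor p^*\Delta_{w,\lambda}\rfloor+\partial Z$. Equivalently,
$m_+(w,\lambda)=e^{-w\lambda}\mC(w,\lambda+\varepsilon\xi)$ for $\xi$ ample on
$G/B$ and a small $\varepsilon>0$. For $\nu\in\Lambda$ we have
$\OO(\Delta_{w,\nu})=e^{w\nu}\LL(\nu)$, as one sees from the weight at $w$. Hence
\begin{equation}\label{eq:period}
m(w,\lambda+\nu)=\LL(\nu)\,m(w,\lambda)\,,\qquad
m_+(w,\lambda+\nu)=\LL(\nu)\,m_+(w,\lambda)\,.
\end{equation}

Suppose now that $w\in W^J$, and that $\lambda,\xi$ are slopes on $G/P_J$ with
$\xi$ ample. The map $\pi_Jp$ resolves the Schubert variety in $G/P_J$. Moreover
$\langle\xi,\beta^\vee\rangle>0$ for $\beta\in N(w)$, because
$N(w)\cap\Phi_J=\varnothing$. So for a small $\varepsilon>0$
\begin{equation}\label{eq:push}
\begin{aligned}
\pi_{J*}m(w,\lambda)&=m^J(w,\lambda)=e^{-w\lambda}\mC^J(w,\lambda-\varepsilon\xi)\,,\\
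\pi_{J*}m_+(w,\lambda)&=e^{-w\lambda}\mC^J(w,\lambda+\varepsilon\xi)\,.
\end{aligned}
\end{equation}

\section{Twisted Demazure-Lusztig operators}\label{s:DL}
In this section we describe how the operators of \cite{KW2} act on $G/B$ for an
arbitrary slope.

\subsection{Right operators}
For $k\in\Z$ consider the right operator on $\K(G/B)$
$$\TR_s^{[k]}=(1-q\LL_s^{-1})\,\pi_s^*\pi_{s*}-1+(1-q)\frac{1-\LL_s^k}{1-\LL_s}\,.$$
The operators of \cite{KW2} are
$\TR_{s,\lambda}=\TR_s^{[\lceil-\langle\lambda,\alpha^\vee\rangle\rceil]}$ and
$\TR_s=\TR_s^{[0]}$. We have
\begin{equation}\label{eq:quad}
\TR_s^{[k+1]}=\TR_s^{[k]}+(1-q)\LL_s^k\,,\qquad \TR_s^{[1-k]}\,\TR_s^{[k]}=q\,.
\end{equation}
The first identity is immediate. It is enough to check the second on the fibers of
$\pi_s$ over the fixed points, where it is \cite[Proposition 6.6]{KW2}. Together
they give $(\TR_s+1)(\TR_s-q)=0$. Since $\pi_{s*}(1-q\LL_s^{-1})=1+q$, the
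projection formula gives
\begin{equation}\label{eq:piT}
\pi_{J*}\TR_s=q\,\pi_{J*}\qquad\text{for }s\in W_J\,.
\end{equation}

\begin{pro}\label{pro:simple}
Let $\lambda\in\Lambda_\Q$ and $c=(q-1)\delta_\alpha(\lambda)$. Then
\begin{align*}
\TR_{s,\lambda}\,m(w,\lambda)&=\begin{cases}
m(ws,s\lambda)&\text{if }ws>w\,,\\
q\,m(ws,s\lambda)+c\,m(w,s\lambda)&\text{if }ws<w\,,\end{cases}\\
\TR_{s,\lambda}\,m_+(w,\lambda)&=\begin{cases}
m_+(ws,s\lambda)+c\,m_+(w,s\lambda)&\text{if }ws>w\,,\\
q\,m_+(ws,s\lambda)&\text{if }ws<w\,.\end{cases}
\end{align*}
\end{pro}

\begin{proof}
Put $a=\langle\lambda,\alpha^\vee\rangle$. Suppose first that $ws>w$, and use the
notation of Section \ref{s:BS}. Let $E$ be an integral divisor supported on
$\partial Z$ and let $\zeta=\OO(E)\mC(Z^\circ)$. By additivity and smooth
pull-back,
$$\eta:=\OO(\varpi^*E)\mC(Z'^\circ)=(1-q\LL_s^{-1})\varpi^*\zeta-i_*\zeta\,.$$
Thus $i^*\eta=(1-q)\LL_s^{-1}\zeta$, and
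$$\OO\big(k\,i(Z)\big)\,\eta=\eta+i_*\Big(\frac{\LL_s^k-1}{1-\LL_s^{-1}}\,i^*\eta\Big)
=\eta+(1-q)\frac{1-\LL_s^k}{1-\LL_s}\,i_*\zeta\,.$$
By flat base change, $p'_*$ of this class is $\TR_s^{[k]}(p_*\zeta)$. Now
\eqref{eq:kempf} gives
\begin{equation}\label{eq:up}
m(ws,s\lambda)=\TR_s^{[\lceil-a\rceil]}m(w,\lambda)\,,\qquad
m_+(ws,s\lambda)=\TR_s^{[1-\lceil a\rceil]}m_+(w,\lambda)\,.
\end{equation}
If $ws<w$, we apply \eqref{eq:up} to the pair $(ws,s\lambda)$ and use the second
identity of \eqref{eq:quad}. We get
\begin{equation}\label{eq:down}
q\,m(ws,s\lambda)=\TR_s^{[1-\lceil a\rceil]}m(w,\lambda)\,,\qquad
q\,m_+(ws,s\lambda)=\TR_s^{[\lceil-a\rceil]}m_+(w,\lambda)\,.
\end{equation}
If $a\notin\Z$, then $\TR_s^{[1-\lceil a\rceil]}=\TR_{s,\lambda}$. If $a\in\Z$,
then $\TR_s^{[1-\lceil a\rceil]}=\TR_{s,\lambda}-(q-1)\LL_s^{-a}$, and by
\eqref{eq:period} the factor $\LL_s^{-a}$ changes the slope $\lambda$ to
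$s\lambda$. So \eqref{eq:up} and \eqref{eq:down} are the four claimed formulas.
\end{proof}

For a reduced word $z=s_l\cdots s_1$ put $z_k=s_k\cdots s_1$ and
$$\TR_{z,\lambda}=\TR_{s_l,z_{l-1}\lambda}\circ\dots\circ
\TR_{s_2,z_1\lambda}\circ\TR_{s_1,\lambda}\,.$$
This right operator sends $m(\id,\lambda)=e^{-\lambda}[\id]$ to
$m(z^{-1},z\lambda)$. Therefore it does not depend on the word, as in
\cite[Proposition 7.5]{KW2}.

For a slope $\lambda$ on $G/P_J$ we define $m^J(w,\lambda)=\pi_{J*}m(w,\lambda)$
for all $w\in W$. This agrees with \eqref{eq:push}. Proposition \ref{pro:simple}
and \eqref{eq:piT} give
\begin{equation}\label{eq:coset}
m^J(wu,\lambda)=q^{l(u)}m^J(w,\lambda)\qquad\text{for }w\in W^J,\ u\in W_J\,.
\end{equation}

\subsection{Left operators}\label{s:left}
Consider any $\RR$-vector space with a semilinear action of $W$, extended by
fractional characters. For an element $f$ of degree $\nu$ put
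\begin{equation}\label{eq:left}
\TL_sf=\frac{1-qe^{-\alpha}}{1-e^{-\alpha}}\,sf
-\frac{(1-q)\,e^{-\{\langle\nu,\alpha^\vee\rangle\}\alpha}}{1-e^{-\alpha}}\,f\,,
\end{equation}
where $\{\cdot\}$ is the fractional part. The result has degree $s\nu$. This
operator collects all the twisted left operators of \cite{KW2}: for $f$ of degree
zero, $\TL_s(e^{-\lambda}f)=e^{-s\lambda}\TR^{\mathrm L}_{s,\lambda}(f)$. A direct
computation shows that in degree $\nu$
\begin{equation}\label{eq:quadL}
\TL_s^2=q+(q-1)\delta_\alpha(\nu)\TL_s\,,\qquad
\TB_s:=q\TL_s^{-1}=\TL_s-(q-1)\delta_\alpha(\nu)\,.
\end{equation}
On $G/B$ we have the left recursion
\begin{equation}\label{eq:leftrec}
\TL_s\,m(w,\lambda)=m(sw,\lambda)\qquad\text{if }sw>w\,.
\end{equation}
The proof of \cite[Theorem 8.1]{KW2} applies. The case $w=\id$ takes place on
$\PP^1$, where it is part of that theorem. In general we apply the right operator
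$\TR_{w^{-1},w\lambda}$, which commutes with $\TL_s$, to the equality
$\TL_sm(\id,w\lambda)=m(s,w\lambda)$.

Let $\TL_w$ be the product of the operators $\TL_s$ along a reduced word of $w$.
In degree $-\lambda$ it has the form $\sum_vc_vv$, with coefficients independent
of the vector space. By \eqref{eq:leftrec} we have
$\sum_vc_ve^{-v\lambda}[v]=m(w,\lambda)$. So the $c_v$, and hence $\TL_w$, do not
depend on the word. The same holds for the product
$\TB_w=q^{l(w)}(\TL_{w^{-1}})^{-1}$ of the operators $\TB_s$.

\section{Right recursion for $G/P$}
In this section we construct and classify the right recursions between partial
flag varieties. Fix a slope $\lambda$ on $G/P_J$ and a slope $\mu$ on $G/P_I$.

The set $\{x\in W:x\lambda-\mu\in\Lambda\}$ is a union of double cosets
$D=W_IxW_J$. Let $D_{\min}$ be the set of those $z\in D$ which are shortest in
$W_Iz$. We call such a double coset \emph{admissible} if $D_{\min}$ is finite.
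This is automatic if $W_J$ is finite or if $xJ=I$. Let $S^J_\lambda$ be the
$\Z[q]$-span of the classes $m^J(w,\lambda)$, $w\in W^J$.

\begin{df}\label{df:chain}
Let $w,z\in W$. Fix a reduced word $z=s_l\cdots s_1$ with simple roots $\alpha_k$.
The roots $\beta_k=z_{k-1}^{-1}\alpha_k$ are the elements of $N(z)$. Let
$C_\lambda(w,z)$ be the set of subsets
$\gamma=\{k_1<\dots<k_j\}\subset\{1,\dots,l\}$ such that all $\beta_{k_i}$ belong
to $\Phi_\lambda$ and
$$w>ws_{\beta_{k_1}}>ws_{\beta_{k_1}}s_{\beta_{k_2}}>\dots>
ws_{\beta_{k_1}}\cdots s_{\beta_{k_j}}=:w_\gamma\,.$$
The empty set is allowed. We put
$d(\gamma)=\frac12\big(l(w)+l(z)-l(w_\gamma z^{-1})-|\gamma|\big)$.
\end{df}

\begin{thm}\label{thm:main}\
\begin{enumerate}
\item For an admissible $D$ there is a unique right operator
$\TR_D:\K(G/P_J)\to\K(G/P_I)$ such that
$$\TR_D\circ\pi_{J*}=\sum_{z\in D_{\min}}
\pi_{I*}\circ\LL(\mu-z\lambda)\circ\TR_{z,\lambda}\,.$$
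\item For every $w\in W^J$, with the convention \eqref{eq:coset},
$$\TR_D\big(m^J(w,\lambda)\big)=\sum_{z\in D_{\min}}\ \sum_{\gamma\in C_\lambda(w,z)}
(q-1)^{|\gamma|}q^{d(\gamma)}\,m^I(w_\gamma z^{-1},\mu)\,.$$
\item The operators $\TR_D$ form a basis of the $\Z[q]$-module of all right
operators which map $S^J_\lambda$ to $S^I_\mu$.
\end{enumerate}
\end{thm}

We first draw the consequences. Suppose that $xJ=I$ and $\mu=x\lambda$. Then
$D=xW_J=W_Ix$ is admissible and $D_{\min}=\{x\}$. We write $\TR^J_{x,\lambda}$ for
$\TR_D$. The map $w\mapsto wx^{-1}$ is a bijection $W^J\to W^I$, because
$w\in W^J$ means that $wJ$ consists of positive roots.

\begin{cor}\label{cor:one}
Let $xJ=I$ and $w\in W^J$. The equality
$$\TR^J_{x,\lambda}\big(\mC^J(w,\lambda)\big)=
q^{\frac12(l(w)+l(x)-l(wx^{-1}))}\mC^I(wx^{-1},x\lambda)$$
holds if and only if $N(w)\cap N(x)\cap\Phi_\lambda=\varnothing$. In particular,
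if $G$ is semisimple and $\Phi_\lambda=\Phi_J$, then
$$\TR^J_{x,\lambda}\big(\stab^\lambda_J(w)\big)=q^{l(x)/2}\stab^{x\lambda}_I(wx^{-1})\,.$$
\end{cor}

\begin{proof}
The right hand side is the term of the empty chain. A nonempty chain exists
exactly when the intersection is nonempty. The terms of nonempty chains cannot
cancel, since their coefficients are positive for $q>1$. The last formula follows
because $N(x)\cap\Phi_J=\varnothing$.
\end{proof}

\begin{cor}
Let $xJ=I$, and let $x'I$ be a set of simple roots. Then
\begin{align*}
\TR^I_{x',x\lambda}\circ\TR^J_{x,\lambda}&=\TR^J_{x'x,\lambda}
&&\text{if }l(x'x)=l(x')+l(x)\,,\\
\TR^I_{x^{-1},x\lambda}\circ\TR^J_{x,\lambda}&=q^{l(x)}
&&\text{if }N(x)\cap\Phi_\lambda=\varnothing\,.
\end{align*}
\end{cor}

\begin{proof}
On $G/B$ these relations follow from the definition of $\TR_{x,\lambda}$ and from
\eqref{eq:quad}. They descend because $\pi_{J*}$ is surjective.
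\end{proof}

\begin{ex}
Let $W$ be finite, and let $w_0$, $w_J$ be the longest elements of $W$, $W_J$. We
can take $x=w_0w_J$ and $I=-w_0J$. If $\Phi_\lambda=\Phi_J$, then
$$\TR^J_{x,\lambda}\big(\mC^J(w,\lambda)\big)=q^{l(w)}\mC^I(ww_Jw_0,w_0\lambda)\,.$$
For $G/P_J=\PP^2$ the target is the dual plane. Write $m_k$ for the class of the
$k$-dimensional cell. For a non-integral slope $m_k\mapsto q^km_{2-k}$. For an
integral slope
$$m_0\mapsto m_2\,,\qquad m_1\mapsto qm_1+(q-1)m_2\,,\qquad
m_2\mapsto q^2m_0+q(q-1)(m_1+m_2)\,.$$
\end{ex}

The proof of Theorem \ref{thm:main} rests on two lemmas.

\begin{lemma}\label{lem:descent}
Let $A:\K(G/B)\to\K(G/P_I)$ be a right operator such that $A\TR_s=qA$ for all
simple reflections $s\in W_J$. Then $A=A'\pi_{J*}$ for a unique right operator
$A'$.
\end{lemma}

\begin{proof}
Write an element of $\ker\pi_{J*}$ as $\sum c_{w,u}\,m(wu,0)$ with $w\in W^J$,
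$u\in W_J$ and $c_{w,u}\in\RR$. By \eqref{eq:coset} we have
$\sum_uc_{w,u}q^{l(u)}=0$ for each $w$. By Proposition \ref{pro:simple} we have
$A\,m(wu,0)=q^{l(u)}A\,m(w,0)$. As $\K(G/P_I)$ is torsion free, $A$ kills
$\ker\pi_{J*}$. The claim follows since $\pi_{J*}$ is a surjective right operator.
\end{proof}

\begin{lemma}\label{lem:chain}
For all $w,z\in W$ and $\lambda\in\Lambda_\Q$,
$$\TR_{z,\lambda}\,m(w,\lambda)=\sum_{\gamma\in C_\lambda(w,z)}
(q-1)^{|\gamma|}q^{d(\gamma)}\,m(w_\gamma z^{-1},z\lambda)\,.$$
\end{lemma}

\begin{proof}
We pass from $z_{k-1}$ to $z_k$. Apply $\TR_{s_k,z_{k-1}\lambda}$ to a term
$m(vz_{k-1}^{-1},z_{k-1}\lambda)$, where $v=w_\gamma$. Right multiplication by
$s_k$ shortens $vz_{k-1}^{-1}$ exactly when $v\beta_k<0$, that is, when
$vs_{\beta_k}<v$. Moreover
$\langle z_{k-1}\lambda,\alpha_k^\vee\rangle=\langle\lambda,\beta_k^\vee\rangle$
and $z_{k-1}^{-1}=s_{\beta_k}z_k^{-1}$.

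By Proposition \ref{pro:simple} we obtain $m(vz_k^{-1},z_k\lambda)$, with
coefficient $1$ if the length goes up and $q$ if it goes down. This matches the
change of $d(\gamma)$. If $\beta_k\in\Phi_\lambda$ and $vs_{\beta_k}<v$, there is
one more term, $(q-1)\,m(vs_{\beta_k}z_k^{-1},z_k\lambda)$. It corresponds to the
chain $\gamma\cup\{k\}$, for which $d$ is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf 1)} Put $A_z=\pi_{I*}\LL(\mu-z\lambda)\TR_{z,\lambda}$. Let $s\in W_J$, so
that $s\lambda=\lambda$ and $\TR_{s,\lambda}=\TR_s$. For $z\in D_{\min}$,
Deodhar's lemma applied to $z^{-1}$ leaves two cases.

Suppose that $zs\in D_{\min}$. We may assume that $zs>z$. Then
$A_z+A_{zs}=A_z(1+\TR_s)$, and $(1+\TR_s)\TR_s=q(1+\TR_s)$.

Otherwise $zs=s'z>z$ for a simple reflection $s'\in W_I$. Then $s'$ fixes both
$z\lambda$ and $\mu$. Hence
$\TR_{z,\lambda}\TR_s=\TR_{zs,\lambda}=\TR_{s'}\TR_{z,\lambda}$. The bundle
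$\LL(\mu-z\lambda)$ is pulled back from $G/P_{s'}$, so it commutes with
$\TR_{s'}$. By \eqref{eq:piT} we get $A_z\TR_s=qA_z$.

Thus Lemma \ref{lem:descent} applies to $\sum_zA_z$.
\smallskip

{\bf 2)} Evaluate (1) on $m(w,\lambda)$ and use Lemma \ref{lem:chain} and
\eqref{eq:period}.
\smallskip

{\bf 3)} The proof of Lemma \ref{lem:chain} shows that each $d(\gamma)$ is a
nonnegative integer. So $\TR_D$ maps $S^J_\lambda$ to $S^I_\mu$. For $w=\id$ part
(2) reads
\begin{equation}\label{eq:point}
\TR_D\big(m^J(\id,\lambda)\big)=\sum_{v\in D^{-1}\cap W^I}m^I(v,\mu)\,.
\end{equation}
Hence the operators $\TR_D$ are linearly independent. Let $A$ be a right operator
such that
$$f:=A\big(m^J(\id,\lambda)\big)=\sum_{v\in W^I}c_v\,m^I(v,\mu)\,,\qquad c_v\in\Z[q]\,.$$
The class $f$ has degree $-\lambda$, so $c_v=0$ unless $v\mu-\lambda\in\Lambda$.

Let $s\in W_J$. It fixes $m^J(\id,\lambda)$, hence it fixes $f$. As
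$\langle\lambda,\alpha^\vee\rangle=0$, formula \eqref{eq:left} gives $\TL_sf=qf$.
Consider $v\in W^I$ with $v\mu-\lambda\in\Lambda$ and $sv>v$. By
\eqref{eq:leftrec} we have $\TL_sm^I(v,\mu)=m^I(sv,\mu)$. If $sv\notin W^I$, this
equals $q\,m^I(v,\mu)$ by Deodhar's lemma and \eqref{eq:coset}. If $sv\in W^I$,
then \eqref{eq:quadL} gives
$$\TL_sm^I(sv,\mu)=q\,m^I(v,\mu)+(q-1)\,m^I(sv,\mu)\,.$$
In that case the coefficient of $m^I(v,\mu)$ in the equation $\TL_sf=qf$ gives
$c_{sv}=c_v$.

So the finitely supported function $c_v$ is constant on the $W_J$-orbits in
$W/W_I$. By \eqref{eq:point}, the operator $A$ agrees on $[\id]$ with a
$\Z[q]$-combination of the $\TR_D$. Therefore it is equal to that combination.
\end{proof}

\begin{rem}
The proof shows that a right operator can send $m^J(\id,\lambda)$ to a single
class $m^I(v,\mu)$ only if $W_JvW_I=vW_I$. So for $J\neq\varnothing$ right
operators do not in general produce every cell from the point of $G/P_J$. In this
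sense \cite[Remark 8.11]{KW2} remains valid.
\end{rem}

\section{Wall-crossing formula for a change of the slope}
We compare the classes on the two sides of an arbitrary slope $\lambda$. For
$P\ne B$ the root system $\Phi_\lambda$ can have large rank even at a generic
point of a wall.

We recall some facts from \cite{Dy1}. The group $W_\lambda$ is a Coxeter group.
Its Coxeter generators are the reflections $s_\beta$ with
$N(s_\beta)\cap\Phi_\lambda=\{\beta\}$, and its length function is
$l_\lambda(u)=|N(u)\cap\Phi_\lambda|$. Each coset $wW_\lambda$ contains a unique
element $g$ with $N(g)\cap\Phi_\lambda=\varnothing$. The $R$-polynomials of
$W_\lambda$ \cite{KL} satisfy $R_{\id,\id}=1$ and $R_{u,\id}=0$ for $u\ne\id$. For
a Coxeter generator $s$ with $u's>u'$ they satisfy
\begin{equation}\label{eq:R}
R_{us,u's}=\begin{cases}R_{u,u'}&\text{if }us>u\,,\\
qR_{u,u'}+(q-1)R_{us,u'}&\text{if }us<u\,.\end{cases}
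\end{equation}
For $g$ as above and $u,u'\in W_\lambda$ put $R^\lambda_{gu,gu'}=R_{u,u'}$. Put
$R^\lambda_{v,w}=0$ if $v\notin wW_\lambda$. If $\lambda$ is a slope on $G/P_J$,
then $W_J$ is a standard parabolic subgroup of $W_\lambda$, and
$$R^{\lambda,J}_{v,w}=\sum_{u\in W_J}R^\lambda_{vu,w}\,,\qquad v,w\in W^J\,,$$
is one of the two families of parabolic $R$-polynomials of \cite{Deo}. Finally let
$n_\lambda(w)=|N(w)\setminus\Phi_\lambda|$.

\begin{thm}\label{thm:wall}
Let $\lambda$ be any slope on $G/P_J$, let $\xi$ be an ample slope and $w\in W^J$.
For a small enough rational $\varepsilon>0$,
$$\mC^J(w,\lambda-\varepsilon\xi)=\sum_{v\in W^J\cap wW_\lambda}
q^{\frac12(n_\lambda(w)-n_\lambda(v))}R^{\lambda,J}_{v,w}(q)\,
e^{w\lambda-v\lambda}\,\mC^J(v,\lambda+\varepsilon\xi)\,.$$
\end{thm}

For semisimple $G$ the slopes $\lambda\pm\varepsilon\xi$ are generic, so the
theorem can be read in terms of stable envelopes. Write
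$l_\lambda(w)=l(w)-n_\lambda(w)$ for all $w\in W$.

\begin{cor}
For a semisimple $G$ and any $J$,
$$\stab_J^{\lambda-\varepsilon\xi}(w)=\sum_{v\in W^J\cap wW_\lambda}
q^{\frac12(l_\lambda(v)-l_\lambda(w))}R^{\lambda,J}_{v,w}(q)\,
e^{w\lambda-v\lambda}\,\stab_J^{\lambda+\varepsilon\xi}(v)\,.$$
\end{cor}

If $J=\varnothing$, $\Phi_\lambda=\{\pm\beta\}$ and
$\langle\lambda,\beta^\vee\rangle=0$, the nonzero off-diagonal coefficients equal
$q^{1/2}-q^{-1/2}$. This is the formula of \cite{SZZ}.

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Put $r^\lambda_{v,w}=q^{\frac12(n_\lambda(w)-n_\lambda(v))}R^\lambda_{v,w}$. We
claim that for every $\lambda\in\Lambda_\Q$ and $ws>w$
\begin{equation}\label{eq:r}
r^{s\lambda}_{vs,ws}=\begin{cases}r^\lambda_{v,w}&\text{if }vs>v\,,\\
q\,r^\lambda_{v,w}+(q-1)\delta_\alpha(\lambda)\,r^\lambda_{vs,w}&\text{if }vs<v\,.
\end{cases}
\end{equation}
If $vs>v$, then $N(vs)=sN(v)\sqcup\{\alpha\}$. Hence
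$n_{s\lambda}(vs)=n_\lambda(v)\pm(1-\delta_\alpha(\lambda))$, with the plus sign
for $vs>v$ and the minus sign for $vs<v$.

Suppose that $\alpha\in\Phi_\lambda$. Then $\Phi_{s\lambda}=\Phi_\lambda$ and $s$
is a Coxeter generator of $W_\lambda$. For $v=gu$ the roots $v\alpha$ and
$u\alpha$ have the same sign. So \eqref{eq:r} is \eqref{eq:R}.

Suppose that $\alpha\notin\Phi_\lambda$. Then $s$ maps the positive roots of
$\Phi_\lambda$ onto those of $\Phi_{s\lambda}$. So conjugation by $s$ is an
isomorphism of Coxeter systems $W_\lambda\to W_{s\lambda}$, and
$N(gs)\cap\Phi_{s\lambda}=\varnothing$. As $gus=(gs)(sus)$, we get
$R^{s\lambda}_{vs,ws}=R^\lambda_{v,w}$. The formula for $n_{s\lambda}$ now gives
\eqref{eq:r}.

Next we show by induction on $l(w)$ that for all $\lambda$
\begin{equation}\label{eq:wallB}
m(w,\lambda)=\sum_{v\in W}r^\lambda_{v,w}\,m_+(v,\lambda)\,.
\end{equation}
This is clear for $w=\id$. If $ws>w$, apply $\TR_{s,\lambda}$ to
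\eqref{eq:wallB} and use Proposition \ref{pro:simple}. The left side becomes
$m(ws,s\lambda)$. On the right side the coefficient of $m_+(vs,s\lambda)$ is the
right side of \eqref{eq:r}. This is the inductive step.

Finally let $\lambda$ be a slope on $G/P_J$ and $s\in W_J$. Then
$n_\lambda(vs)=n_\lambda(v)$. The last case of Proposition \ref{pro:simple} and
\eqref{eq:piT} give $\pi_{J*}m_+(vs,\lambda)=\pi_{J*}m_+(v,\lambda)$. The theorem
follows by applying $\pi_{J*}$ to \eqref{eq:wallB} and using \eqref{eq:push}.
\end{proof}

\begin{ex}
Consider the Lagrangian Grassmannian of $\mathrm{Sp}_{2n}$, with
$\xi=e_1+\dots+e_n$ and $\lambda=\frac12\xi$. Then
$\Phi_\lambda=\{\pm e_i\pm e_j\}_{i<j}$, so this wall is governed by the Weyl
group of type $D_n$. For $n=2$ and the open cell $w$ we get
$$\mC^J(w,\lambda-\varepsilon\xi)=\mC^J(w,\lambda+\varepsilon\xi)
+q(q-1)\,e^{-\xi}\,[\id]\,.$$
\end{ex}

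\section{Upgrade from $G/B$ to reductive monoids}
From now on $G$ is reductive, $r=\dim\T$, and $U$, $U^-$ are the unipotent
radicals of $B$ and of the opposite Borel subgroup. We show what the lifted
operators compute in an arbitrary type.

\subsection{Orbits of invertible elements}
Let $M$ be a normal irreducible affine monoid with zero, whose unit group is $G$.
The basic example is $\End(\C^n)$. Every semisimple group is the derived group of
such a $G$ \cite{Vin}. The group $G\times G$ acts by $(g,h)\cdot a=gah^{-1}$. We
use the previous notation for this group, and write $t^\mu x^\nu$ for the
characters of $\T^2$. Section \ref{s:left} provides two commuting families of
operators, $\TL^t_w$ and $\TL^x_w$.

A central one-parameter subgroup contracts $M$ to $0$. So every equivariant
coherent sheaf on $M$ has a character, which is a rational function on $\T^2$.
This identifies $\RR\otimes_R\K(M)$ with $\RR$, and $[0]$ with $1$.

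For $\lambda\in\Lambda$ define a unit on $BwB$ by
$\phi_{w,\lambda}(u\dot wb)=\lambda(b)$, where $u\in U$ and $b\in B$. We extend
$\dv\phi_{w,\lambda}$ linearly to $\lambda\in\Lambda_\Q$ and put
$$F(w,\lambda)=t^{-w\lambda}x^\lambda\,\mC(BwB;\dv\phi_{w,\lambda})
\in t^{-w\lambda}x^\lambda\RR\,,$$
where the closure of $BwB$ is taken in $M$.

Let $\tau$ be the cone spanned by the antidominant one-parameter subgroups of $\T$
which have a limit in $M$. It is the intersection of the antidominant chamber with
the $W$-stable cone of the affine toric variety $\overline\T\ni0$. So it is
strictly convex and $r$-dimensional. For any strictly convex rational cone
$\sigma$ of dimension $r$ put
$$\Theta_\sigma(\lambda)=\sum_{\mu\in\lambda+\Lambda,\ \ \mu>0\text{ on }\sigma\setminus0}
t^{-\mu}x^{w_0\mu}\,.$$
We regard this sum as a rational function multiplied by
$t^{-\lambda}x^{w_0\lambda}$.

\begin{thm}\label{thm:monoid}
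Let $\lambda\in\Lambda_\Q$ be arbitrary.
\begin{enumerate}
\item For all $w\in W$,
\begin{align*}
\TL^t_sF(w,\lambda)&=\begin{cases}F(sw,\lambda)&\text{if }sw>w\,,\\
qF(sw,\lambda)+(q-1)\delta_\alpha(w\lambda)F(w,\lambda)&\text{if }sw<w\,,\end{cases}\\
\TL^x_sF(w,\lambda)&=\begin{cases}F(ws,s\lambda)&\text{if }ws>w\,,\\
qF(ws,s\lambda)+(q-1)\delta_\alpha(\lambda)F(w,\lambda)&\text{if }ws<w\,.\end{cases}
\end{align*}
\item The initial term is
$$F(\id,\lambda)=(1-q)^r\sum_{w\in W}\TL^t_w\,\TB^x_{ww_0}\,\Theta_\tau(w^{-1}\lambda)\,.$$
\end{enumerate}
\end{thm}

We give the proof in Section \ref{s:proof}.

\begin{rem}
Put $\BB=(1-q)^r\prod_{\beta>0}(1-qx^{-\beta})$. For $f\in\RR$ the operators of
\cite[Section 15]{KW2} are
$$\mathscr T^{\mathrm L}_{s,\lambda}f=t^{s\lambda}\,\TL^t_s(t^{-\lambda}f)\,,\qquad
\mathscr T^{\mathrm R}_{s,\lambda}f=\BB^{-1}x^{-s\lambda}\,\TL^x_s(x^\lambda\BB f)\,.$$
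So part (1) extends \cite[Theorem 12.6]{KW2} to all types.
\end{rem}

\begin{ex}
For $M=\End(\C^n)$ the sum $\Theta_\tau$ runs over those $\mu$ with
$\mu_k+\dots+\mu_n>0$ for all $k$. The closure of $B$ is a vector space, so part
(2) becomes an identity of Cauchy type:
$$\sum_{w\in S_n}\TL^t_w\,\TB^x_{ww_0}\,\Theta_\tau(w^{-1}\lambda)=
\prod_i\frac{(x_i/t_i)^{1+\lambda_i-\lceil\lambda_i\rceil}}{1-x_i/t_i}
\prod_{i<j}\frac{1-qx_j/t_i}{1-x_j/t_i}\,.$$
\end{ex}

\subsection{The remaining orbits}\label{s:orbits}
We recall the structure of $M$, due to Putcha and Renner
\cite[Chapters 4 and 8]{Ren}. Every $G\times G$-orbit contains an idempotent
$e\in\overline\T$ such that $\{g:ge=ege\}$ is a standard parabolic subgroup $P_J$.
Then $\{g:eg=ege\}$ is the opposite subgroup $P_J^-$. With $L=P_J\cap P_J^-$ we
have
$$GeG\simeq(G\times G)\times_{P_J\times P_J^-}Le\,,$$
and the unipotent radicals act trivially on $Le$. The group $Le$ is the unit group
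of the normal reductive monoid $eMe$. Let $B_e=(B\cap L)e$, let $W_e$ be the Weyl
group of $Le$, and let $\Lambda_e\subset\Lambda$ be the character lattice of
$\T e$. Denote by $F_e(w,\lambda)$ the functions which Theorem \ref{thm:monoid}
computes for $eMe$.

Put $n=w_0w_J$ and $I=nJ$. Then $nP_J^-n^{-1}=P_I$ and $n^{-1}Bn\cap L=B\cap L$.
So $GeG$ is a bundle over $G/P_J\times G/P_I$. Its fiber over the base point is
$Le\dot n^{-1}$, and $B\times B$ acts on this fiber through $B_e\times B_e$. Hence
the $B\times B$-orbits in $GeG$ are
$$O=(BaB\times BbB)\times_{B\times B}\big(B_ewB_e\dot n^{-1}\big)\,,\qquad
a\in W^J,\ b\in W^I,\ w\in W_e\,.$$
Up to scalars, the units on $O$ are the $U\times U$-invariant functions
$\phi_\lambda$, $\lambda\in\Lambda_e$, which take the value $\phi_{w,\lambda}(h)$
at $\dot ah\dot n^{-1}\dot b^{-1}$ for $h\in B_ewB_e$.

\begin{cor}\label{cor:all}
For every orbit $O$ and every $\lambda\in\Lambda_e\otimes\Q$,
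$$t^{-aw\lambda}x^{bn\lambda}\,\mC(O;\dv\phi_\lambda)=
\TL^t_a\,\TL^x_b\,n^x\big(F_e(w,\lambda)\big)\,,$$
where $n^x$ is the action of $n$ on the $x$-variables.
\end{cor}

\section{Proof of Theorem \ref{thm:monoid}}\label{s:proof}
The recursions come from a lemma about arbitrary $G$-varieties. The initial term
is then forced by the agreement of the two recursions on a toroidal resolution.

\subsection{The inductive step}
Let $X$ be a normal quasi-projective $G$-variety and $Y\subset X$ a smooth
irreducible locally closed $B$-stable subvariety. Let $\phi$ be a formal rational
power of a unit on $Y$. Suppose that it has \emph{weight} $\nu\in\Lambda_\Q$, that
is, $\phi(bh)=\nu(b)\phi(h)$. Put $m(Y,\phi)=e^{-\nu}\mC(Y;\dv\phi)$.

\begin{lemma}\label{lem:step}
Suppose that $BsB\times_BY\to X$ is an isomorphism onto a locally closed
subvariety $Y'$. Define $\phi'(u\dot sh)=\phi(h)$ for $u\in U$ and $h\in Y$. Then
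$\phi'$ has weight $s\nu$, and $m(Y',\phi')=\TL_s\,m(Y,\phi)$ over $\RR$.
\end{lemma}

\begin{proof}
Let $Z\to\overline Y$ be a $B$-equivariant resolution as in Section 3.1. Then
$Z'=P_s\times_BZ$ is such a resolution for $Y'$. It is a bundle over
$P_s/B\simeq\PP^1$. Its boundary consists of $P_s\times_B\partial Z$ and the fiber
$Z$ over the point $\id$. Put $a=\langle\nu,\alpha^\vee\rangle$. The identity
$$\begin{pmatrix}1&0\\c&1\end{pmatrix}=\begin{pmatrix}1&c^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}c&1\\0&c^{-1}\end{pmatrix}$$
shows that $\dv\phi'=P_s\times_B\dv\phi+aZ$ on $Z'$.

Let $\zeta\in\K(Z)$ and $\eta\in\K(Z')$ be the classes whose push-forwards define
$\mC(Y;\dv\phi)$ and $\mC(Y';\dv\phi')$. The fibers over $\id$ and $s$ have normal
characters $e^{-\alpha}$ and $e^\alpha$. So the restrictions of $\eta$ to these
fibers are
$$(1-q)\,e^{(1-\lceil a\rceil)\alpha}\,\zeta\qquad\text{and}\qquad(1-qe^{-\alpha})\,s\zeta\,.$$
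In $\K(\PP^1)$ we have $1-e^{-\alpha}=[s]-e^{-\alpha}[\id]$. We pull this back to
$Z'$, multiply by $\eta$ and push forward to $X$. The result is
$$(1-e^{-\alpha})\mC(Y';\dv\phi')=
\big((1-qe^{-\alpha})\,s-(1-q)e^{-\lceil a\rceil\alpha}\big)\mC(Y;\dv\phi)\,.$$
It remains to multiply by $e^{-s\nu}=e^{-\nu+a\alpha}$ and to note that
$\lceil a\rceil-a=\{-a\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monoid} (1) and Corollary \ref{cor:all}]
We apply the lemma to the group $G\times G$. The function $\phi_{w,\lambda}$ has
weight $(w\lambda,-\lambda)$, and a semi-invariant function on an orbit is
determined by its weight up to a scalar. This gives the cases $sw>w$ and $ws>w$.
The other two cases follow from \eqref{eq:quadL}.

For the corollary we start from $Y=B_ewB_e\dot n^{-1}$, whose class is
$n^x(F_e(w,\lambda))$. We apply the lemma along reduced words of $a$ and $b$. Its
hypothesis holds at each step by Section \ref{s:orbits}, because the right
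segments of these words lie in $W^J$ and $W^I$.
\end{proof}

\subsection{The closure of the Borel subgroup}
We use the following facts on toroidal embeddings, see \cite[Section 6.2]{BK} and
\cite{Bri}. There is a projective $G\times G$-equivariant morphism
$\widetilde M\to M$, which is an isomorphism over $G$, with $\widetilde M$ smooth
and toroidal. It corresponds to a subdivision of $\tau$ into smooth cones. For a
cone $\sigma$ of dimension $r$ let $\T_\sigma\simeq\C^r$ be its toric variety and
$z_\sigma$ its fixed point. The multiplication
$$U^-\times\T_\sigma\times U\longrightarrow\widetilde M$$
is an open embedding, and its image $\Omega_\sigma$ meets $G$ in $U^-B$. The
points $(u,v)\cdot z_\sigma$ for $u,v\in W$ are distinct. As $\sigma$ varies, they
exhaust the $\T^2$-fixed points.

Fix $\sigma$, and write $[u,v]$ for the class of $(u,v)\cdot z_\sigma$. Consider
the class $m(B,\phi_{\id,\lambda})$ on $\widetilde M$ and expand it in the basis
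of fixed points. Let $f(\lambda)=\sum f_{u,v}(\lambda)[u,v]$ be the part belonging
to $\sigma$.

\begin{lemma}\label{lem:char}
The classes $f(\lambda)$, $\lambda\in\Lambda_\Q$, have the following properties.
\begin{enumerate}
\item[(a)] $\TL^t_sf(\lambda)=\TL^x_sf(s\lambda)$ for all simple reflections $s$.
\item[(b)] $f_{u,\id}(\lambda)=0$ for $u\neq\id$, and
$$f_{\id,\id}(\lambda)=(1-q)^r\prod_{\beta>0}\frac{1-qx^{-\beta}}{1-x^{-\beta}}
\cdot w_0^x\big(\Theta_\sigma(\lambda)\big)\,.$$
\end{enumerate}
No other family of combinations of the $[u,v]$, of degrees $(-\lambda,\lambda)$,
has these properties.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:step} for $X=\widetilde M$, both sides of (a) are the part of
$m(BsB,\phi_{s,\lambda})$ belonging to $\sigma$.

The neighbourhood $\dot u\Omega_\sigma$ of $(u,\id)\cdot z_\sigma$ meets $B$ only
if $\dot u^{-1}\in U^-B$, that is, only if $u=\id$. This gives the vanishing in
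(b). In $\Omega_\sigma$ the closure of $B$ is $\T_\sigma\times U$. It is smooth
with normal crossing boundary, so $f_{\id,\id}(\lambda)$ is a character which we
can read off. The factor $U$ contributes the product over $\beta$. The bundle of
logarithmic forms on $\T_\sigma$ is equivariantly trivial and contributes
$(1-q)^r$. The sections of $\OO(\lceil\dv\lambda\rceil-\partial\T_\sigma)$ are
spanned by the characters $\nu\in\Lambda$ such that $\nu+\lambda$ is positive on
the rays of $\sigma$. Such a section contributes $t^{-\nu}x^\nu$. After
multiplication by $t^{-\lambda}x^\lambda$ we obtain (b).

For uniqueness, compare the coefficients of $[u,v]$ in (a). The left side involves
only $f_{u,v}(\lambda)$ and $f_{su,v}(\lambda)$. The right side involves
$f_{u,v}(s\lambda)$ and, with a nonzero coefficient, $s^x(f_{u,sv}(s\lambda))$. So
the entries with second index $v$, for all slopes, determine those with second
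index $sv$. Property (b) starts the induction.
\end{proof}

\begin{lemma}\label{lem:local}
We have
$$f(\lambda)=(1-q)^r\sum_{w\in W}\TL^t_w\,\TB^x_{ww_0}
\big(\Theta_\sigma(w^{-1}\lambda)\,[\id,w_0]\big)\,.$$
\end{lemma}

\begin{proof}
The right side has degree $(-\lambda,\lambda)$. We check that it satisfies (a) and
(b).

Fix $s$ and split $W$ into pairs $w<sw$. For such a pair
$\TL_{sw}=\TL_s\TL_w$ and $\TB_{ww_0}=\TB_s\TB_{sww_0}$. Put
$$A(\lambda)=\TL^t_w\,\TB^x_{sww_0}\big(\Theta_\sigma(w^{-1}\lambda)\,[\id,w_0]\big)\,.$$
This class has degree $(-\lambda,s\lambda)$ and depends only on $\lambda$ modulo
$\Lambda$. The pair contributes $\TB^x_sA(\lambda)+\TL^t_sA(s\lambda)$ to the sum.
So (a) will follow from
$$\TL^t_s\TB^x_sA(\lambda)+(\TL^t_s)^2A(s\lambda)=qA(s\lambda)+\TL^x_s\TL^t_sA(\lambda)\,.$$
We use \eqref{eq:quadL}. If $\alpha\notin\Phi_\lambda$, then $\TB^x_s=\TL^x_s$ and
$(\TL^t_s)^2=q$ on these classes, and the identity is clear. If
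$\alpha\in\Phi_\lambda$, then $A(s\lambda)=A(\lambda)$, and the two additional
terms $\mp(q-1)\TL^t_sA(\lambda)$ on the left cancel.

By \eqref{eq:left} and \eqref{eq:quadL}, the operator $\TB_v$ is a combination of
the Weyl group elements $v'\le v$. To move $[\id,w_0]$ to a point $[u,\id]$ we
need $v'=w_0$. So only the summand with $w=\id$ contributes to these points, and
it contributes only for $u=\id$. The coefficient of $w_0^x$ in $\TB^x_{w_0}$ is
$\prod_{\beta>0}(1-qx^{-\beta})/(1-x^{-\beta})$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monoid} (2)]
The push-forward along $\widetilde M\to M$ commutes with $W\times W$. It sends
$m(B,\phi_{\id,\lambda})$ to $F(\id,\lambda)$ and the class of each fixed point to
$1$. By Lemma \ref{lem:local} it remains to show that
$\sum_\sigma\Theta_\sigma(\lambda)=\Theta_\tau(\lambda)$, where $\sigma$ runs over
the cones of dimension $r$.

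This is Brion's identity. Duality preserves linear relations between the indicator
functions of closed cones \cite[Theorem IV.1.5]{Bar}. So the indicator function of
$\tau^\vee$ is the sum of those of the $\sigma^\vee$, modulo cones containing a
line. The generating function of lattice points is a valuation on rational
polyhedra, and it vanishes on those containing a line
\cite[Theorem VIII.3.3]{Bar}. Choose $\mu_0\in\Lambda$ positive on
$\tau\setminus0$. For a small rational $\varepsilon>0$ and all $\nu\in\Lambda$,
the character $\lambda+\nu$ is positive on $\sigma\setminus0$ if and only if
$\nu\in\sigma^\vee+\varepsilon\mu_0-\lambda$. The same holds for $\tau$. We apply
the valuation to these translated cones.
\end{proof}

\begin{rem}
Lemma \ref{lem:local} uses only the local structure of $\widetilde M$. So it also
gives the twisted classes in the wonderful compactification of an adjoint group.
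Lemma \ref{lem:step} applies as well to Borel orbits in the nilpotent cone, the
setting proposed in \cite[Section 15]{KW2}. There it need not connect all orbits,
and we do not claim to determine all their classes.
\end{rem}

\end{document}
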